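\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{\textbf{A short proof of the integral test on local extinction
for super-coalescing Brownian motion}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $X$ be the super-coalescing Brownian motion on $\bR$ with
$(1+\beta)$-stable branching, started from Lebesgue measure, and let $g$ be
nonnegative and nondecreasing. He, Li and Zhou proved that
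\[
\tau:=\sup\{t\ge0: X_t([-g(t),g(t)])>0\}
\]
is almost surely finite if $\int_1^\infty g(t)t^{-1-1/\beta}dt$ converges,
and almost surely infinite if it diverges. We give a short proof. The $n$th
particle that survives to time one stays at distance of order $n$ from the
origin for its whole life. This reduces the test to the Borel--Cantelli
lemmas for a single i.i.d.\ sequence.
\end{abstract}

\section{Introduction}

The \emph{super-coalescing Brownian motion} (SCBM) is a random measure on the
line whose atoms travel along coalescing Brownian paths. The weights of the
atoms are independent continuous state branching processes (CSBPs), here with
$(1+\beta)$-stable branching, and atoms that meet pool their weights.

The process was introduced by Dawson, Li and Zhou \cite{DLZ04}, who built it
from branching excursions using an idea of Dawson and Li \cite{DL03}. Zhou
\cite{Zho07} studied it by duality. He, Li and Zhou \cite{HLZ} extended the
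excursion construction to stable branching and infinite initial measures.

\emph{Local extinction} means that every bounded set is eventually left empty
for good. For super-Brownian motion the subject goes back to Iscoe
\cite{Isc88}. Sets that grow with time were considered by Fleischmann, Klenke
and Xiong \cite{FKX06}, and Zhou \cite{Zho08} found an integral test for the
permissible growth. The main result of \cite{HLZ} is the corresponding test
for the SCBM started from Lebesgue measure: the interval $[-g(t),g(t)]$ is
charged at arbitrarily large times with probability zero if
$\int_1^\infty g(t)t^{-1-1/\beta}dt<\infty$, and with probability one
otherwise. We reprove this result in full.

The obstacle is that different parts of an SCBM are dependent. The proof in
\cite{HLZ}, the only earlier one we know, cuts time and space into blocks
adapted to $g$ and controls the flow in each block by Gaussian tail bounds.
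In the divergent case it also couples the flow with a sequence of independent
coalescing systems, after reducing to $t^{1/2+\epsilon}\le g(t)\le3^t$. Its
authors observe that the test is the same when there is no spatial motion,
and report that they could not reduce the problem to that case with the law
of the iterated logarithm.

We obtain such a reduction from one first moment, and need none of the steps
just listed. Number the particles alive at time one in order of the distance
of their starting points from the origin. The $n$th distance grows linearly
in $n$, and the lifetimes $\zeta_n$ are i.i.d.\ with
$\bP\{\zeta_n>t\}=t^{-1/\beta}$. The key is to follow each particle only
\emph{until its own death}. Its maximal displacement $M_n$ then has a law
that does not depend on $n$, and this law has finite mean because
$\bE\sqrt{\zeta_1}<\infty$. Hence $M_n=o(n)$ almost surely, whatever the
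dependence between the paths. So the $n$th particle lives and dies at
distance of order $n$.

Both halves of the test follow, because the integral equals
$\beta\,\bE g(\zeta_1)$. If it is finite, then $g(\zeta_n)=o(n)$, and all but
finitely many particles die before the interval reaches them. If it is
infinite, then $g(\zeta_n)/n$ is unbounded, and the interval overtakes
infinitely many living particles. The same proof handles other branching
mechanisms; see Remark~\ref{general}.

The tools are classical, and two related arguments should be mentioned.
Bojdecki, Gorostiza and Talarczyk \cite{BGT09} prove local extinction of a
branching particle system by showing that only finitely many initial
particles have descendants in a fixed bounded set. Zhou \cite{Zho07}
identifies the place where a finite SCBM dies out as the position of a
Brownian motion at an independent time. What we add is
Lemma~\ref{key} and its use in both directions of the test.

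Section 2 sets up the particles, locates them, and verifies from the
definition that they represent the SCBM. Section 3 deduces the two halves of
the test, Theorems~\ref{finite} and~\ref{infinite}. No result of \cite{HLZ}
is used in the proofs.

\section{A construction of SCBM with Poisson particles and Arratia's flow}

Fix $\gamma>0$ and $0<\beta\le1$, and put
\[
\psi_t(z):=z\Big(\frac{1+\beta}{1+\beta+\gamma\beta tz^\beta}\Big)^{1/\beta}
\quad(t,z\ge0),\qquad
\lambda:=\Big(\frac{1+\beta}{\gamma\beta}\Big)^{1/\beta}.
\]
Then $\psi_s\circ\psi_t=\psi_{s+t}$, and $\psi_t(\infty)=\lambda
t^{-1/\beta}$ for $t>0$. The \emph{CSBP} with $(1+\beta)$-stable branching is
the c\`adl\`ag Markov process $\xi$ in $[0,\infty)$, absorbed at $0$, with
\begin{equation}\label{csbp}
\bE\big[e^{-z\xi(s+t)}\,\big|\,\xi(s)\big]=e^{-\xi(s)\psi_t(z)};
\end{equation}
see \cite[Chapter 3]{Li11}. Thus $\psi_1$ is the Laplace exponent of an
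infinitely divisible law on $[0,\infty)$. Since
$\psi_1(\infty)=\lambda<\infty$, the L\'evy--Khintchine formula takes the
form
\begin{equation}\label{kappa}
\psi_1(z)=\lambda\int_0^\infty(1-e^{-zy})\,\kappa(dy)
\end{equation}
for a probability measure $\kappa$ on $(0,\infty)$.

Let $\{\phi(a,t):a\in\bR,\,t\ge0\}$ be Arratia's \emph{coalescing Brownian
flow} \cite{Arr79}, taken continuous in $t$ and right continuous in $a$. Any
finitely many of the paths $\phi(a,\cdot)$ are Brownian motions, started from
the respective points $a$, which move independently until they meet and
together afterwards. Each such finite system is Markov. By a monotone class
argument, so is each countable system of paths: given its past, it continues
as the paths of a fresh flow started from its current positions.

Write $\cM$ for the Radon measures on $\bR$ with the vague topology. For
$\mu\in\cM$ and a bounded Borel function $f\ge0$ with bounded support, put
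$\la\mu,f\ra:=\int f\,d\mu$ and
\[
L_t(\mu,f):=\bE\exp\Big\{-\int_\bR\psi_t\big(f(\phi(a,t))\big)\,\mu(da)\Big\}.
\]

\begin{definition}
An \emph{SCBM} is an $\cM$-valued Markov process $\{X_t:t\ge0\}$ whose
transition probabilities are given by
\[
\bE\big[e^{-\la X_{s+t},f\ra}\,\big|\,X_s\big]=L_t(X_s,f),\qquad s,t\ge0.
\]
As in \cite{HLZ}, we work with a version that is right continuous on
$(0,\infty)$, on a complete probability space.
\end{definition}

We now define the particles. Take three independent objects:
\begin{itemize}
\item a Poisson process on $\bR$ with intensity $\lambda\,da$, whose points
are labelled so that $|a_1|<|a_2|<\cdots$;
\item i.i.d.\ CSBPs $\{\xi_n(t):t\ge1\}$, $n\ge1$, started at time $1$ with
law $\kappa$;
\item a coalescing Brownian flow $\phi$.
\end{itemize}
The $n$th particle has position $\phi_n(t):=\phi(a_n,t)$, mass $\xi_n(t)$ and
lifetime
\[
\zeta_n:=\inf\{t\ge1:\xi_n(t)=0\}.
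\]
Its mass is positive exactly when $1\le t<\zeta_n$. By \eqref{csbp} and
\eqref{kappa},
\[
\lambda\,\bE\big[1-e^{-z\xi_n(t)}\big]=\psi_1(\psi_{t-1}(z))=\psi_t(z),
\qquad t\ge1.
\]
Letting $z\to\infty$ gives $\bP\{\zeta_n>t\}=t^{-1/\beta}$ for $t\ge1$. So
the $\zeta_n$ are i.i.d.\ with values in $(1,\infty)$, and for every Borel
function $h\ge0$,
\begin{equation}\label{life}
\bE h(\zeta_1)=\frac1\beta\int_1^\infty h(t)\,t^{-1-1/\beta}\,dt.
\end{equation}

The first lemma is a textbook fact, familiar from the strong law of large
numbers. Note that part (i) requires no independence.

\begin{lemma}\label{bc}
Let $Z_1,Z_2,\ldots$ be nonnegative and identically distributed.
\begin{itemize}
\item[\rm(i)] If $\bE Z_1<\infty$, then $Z_n/n\to0$ a.s.
\item[\rm(ii)] If $\bE Z_1=\infty$ and the $Z_n$ are independent, then
$\limsup_n Z_n/n=\infty$ a.s.
\end{itemize}
\end{lemma}

\begin{proof}
For each $c>0$ the sum $\sum_{n\ge1}\bP\{Z_n>cn\}=\sum_{n\ge1}\bP\{Z_1/c>n\}$
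lies between $c^{-1}\bE Z_1-1$ and $c^{-1}\bE Z_1$. Apply the first
Borel--Cantelli lemma for (i) and the second for (ii).
\end{proof}

The next lemma is the only estimate on the motion that we need.

\begin{lemma}\label{key}
Almost surely, for all large $n$,
\begin{equation}\label{location}
\frac{n}{4\lambda}\le|\phi_n(t)|\le\frac{n}{\lambda}
\qquad\text{for all }0\le t\le\zeta_n.
\end{equation}
\end{lemma}

\begin{proof}
The $|a_n|$ are the arrival times of a Poisson process of rate $2\lambda$, so
$|a_n|/n\to1/(2\lambda)$ a.s.\ by the law of large numbers. It is therefore
enough to show that $M_n/n\to0$ a.s., where
\[
M_n:=\sup_{0\le t\le\zeta_n}|\phi_n(t)-a_n|.
\]
The flow is independent of $(a_n,\zeta_n)$. Given this pair, $\phi_n-a_n$ is
thus a standard Brownian motion. By scaling, every $M_n$ has the law of
$\sqrt{\zeta_1}\,\sup_{t\le1}|B_t|$, with $B$ a standard Brownian motion
independent of $\zeta_1$. This law has finite mean, since
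$\bE\sqrt{\zeta_1}=2/(2-\beta)$ by \eqref{life}. Lemma~\ref{bc}(i) completes
the proof.
\end{proof}

\begin{theorem}\label{representation}
Let $X$ be an SCBM with $X_0(dx)=dx$. On an extension of its probability
space there is a copy of the system $(\xi_n,\phi_n)_{n\ge1}$ such that,
almost surely,
\begin{equation}\label{rep}
X_t=\sum_{n\ge1}\xi_n(t)\,\delta_{\phi_n(t)}\qquad\text{for all }t\ge1.
\end{equation}
\end{theorem}

\begin{proof}
Let $Y_t$ be the sum in \eqref{rep}, formed from the system constructed
above. By Lemma~\ref{key}, only finitely many of its terms ever charge a
given bounded set. Hence $Y$ is $\cM$-valued and right continuous.

The pairs $(a_n,\xi_n(1))$ form a Poisson process with intensity
$\lambda\,da\,\kappa(dy)$. Conditioning on $\phi$ and using \eqref{kappa},
\[
\bE e^{-\la Y_1,f\ra}
=\bE\exp\Big\{-\lambda\int_\bR da\int_0^\infty
\big(1-e^{-yf(\phi(a,1))}\big)\kappa(dy)\Big\}=L_1(X_0,f).
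\]
For $s\ge1$ let $\cG_s$ be generated by all the paths $\xi_n$ and $\phi_n$ up
to time $s$. For $t\ge0$,
\[
\bE\big[e^{-\la Y_{s+t},f\ra}\,\big|\,\cG_s\big]
=\bE\Big[\exp\Big\{-\sum_n\xi_n(s)\,\psi_t\big(f(\phi_n(s+t))\big)\Big\}
\,\Big|\,\cG_s\Big]=L_t(Y_s,f).
\]
The first equality comes from conditioning on $\phi$ as well and applying
\eqref{csbp} to the independent processes $\xi_n$. The second is the Markov
property of the coalescing system $(\phi_n)_{n\ge1}$. So $X$ and $Y$ have the
same finite-dimensional distributions on $[1,\infty)$.

It remains to apply the usual transfer argument \cite[Theorem 6.10]{Kal02}.
The system $(\xi_n,\phi_n)_{n\ge1}$ takes values in a Polish space, so it has
a regular conditional distribution given the values of $Y$ at rational times
$t\ge1$. Sample from this distribution, evaluated at the corresponding values
of $X$. This gives a copy of the system for which \eqref{rep} holds at
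rational times, and hence at all times $t\ge1$ by right continuity.
\end{proof}

\begin{remark}
The representation \eqref{rep} is not new. It is what remains of the
excursion construction of \cite{DL03,DLZ04,HLZ} when the excursions that die
by time $1$ are discarded. We have included its proof for completeness.
Starting the masses at time $1$ makes the $\sigma$-finite excursion law
unnecessary.
\end{remark}

\section{The integral test on local extinction for SCBM}

In this section $X$ is an SCBM with $X_0(dx)=dx$, written in the form
\eqref{rep}, and $g:[0,\infty)\to[0,\infty)$ is nondecreasing. The right
continuity of $g$ assumed in \cite{HLZ} will not be needed. With
$\sup\emptyset=0$, the \emph{extinction time} is
\[
\tau:=\sup\{t\ge0:X_t([-g(t),g(t)])>0\}.
\]

\begin{theorem}[He, Li and Zhou]\label{finite}
If $\int_1^\infty g(t)t^{-1-1/\beta}dt<\infty$, then $\bP\{\tau<\infty\}=1$.
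\end{theorem}

\begin{proof}
By \eqref{life} we have $\bE g(\zeta_1)<\infty$, so $g(\zeta_n)/n\to0$ a.s.\
by Lemma~\ref{bc}(i). Together with Lemma~\ref{key}, this gives an a.s.\
finite $N\ge1$ such that
\[
g(t)\le g(\zeta_n)<\frac{n}{4\lambda}\le|\phi_n(t)|
\qquad\text{for all }n>N\text{ and }t\le\zeta_n.
\]
So only the first $N$ terms of \eqref{rep} can ever charge $[-g(t),g(t)]$,
and $\tau\le\max_{n\le N}\zeta_n<\infty$.
\end{proof}

\begin{theorem}[He, Li and Zhou]\label{infinite}
If $\int_1^\infty g(t)t^{-1-1/\beta}dt=\infty$, then $\bP\{\tau=\infty\}=1$.
\end{theorem}

\begin{proof}
The left limit $g(t-)$ equals $g(t)$ outside a countable set, so
$\bE g(\zeta_1-)=\infty$ by \eqref{life}. The lifetimes are independent.
Hence, by Lemmas~\ref{bc}(ii) and~\ref{key}, there are a.s.\ infinitely many
$n$ for which $g(\zeta_n-)>n/\lambda$ and \eqref{location} holds. For each
such $n$ choose $t_n\in(1,\zeta_n)$ with $g(t_n)>n/\lambda$. Then
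$|\phi_n(t_n)|\le n/\lambda<g(t_n)$, so
\[
X_{t_n}([-g(t_n),g(t_n)])\ge\xi_n(t_n)>0.
\]
Along these $n$ we have $g(t_n)\to\infty$. As $g$ is bounded on bounded sets,
$t_n\to\infty$, and therefore $\tau=\infty$.
\end{proof}

\begin{remark}\label{general}
The extension to other branching mechanisms, raised in \cite{HLZ}, only
changes the law of $\zeta_1$. Let
\[
\Psi(z)=bz+cz^2+\int_0^\infty(e^{-zu}-1+zu)\,m(du),
\]
where $b,c\ge0$, $\int(u\wedge u^2)\,m(du)<\infty$ and
$\int_1^\infty dz/\Psi(z)<\infty$. Define the CSBP and the SCBM from the
solution of $\partial_t\psi_t=-\Psi(\psi_t)$, $\psi_0(z)=z$. For $t>0$ the
function $v_t:=\psi_t(\infty)$ is then positive and finite, satisfies
$v_t'=-\Psi(v_t)$, and decreases to $0$; see \cite{Gre74} or
\cite[Chapter 3]{Li11}. With $\lambda:=v_1$, the lifetimes have density
$\Psi(v_t)/\lambda$ on $(1,\infty)$. Since $\Psi(z)/z^2$ is nonincreasing,
\[
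(1/v_t)'=\Psi(v_t)/v_t^2\ge\Psi(\lambda)/\lambda^2>0,\qquad t\ge1.
\]
Hence $\bP\{\zeta_1>t\}=v_t/\lambda=O(1/t)$ and $\bE\sqrt{\zeta_1}<\infty$.
The proofs above now apply as they stand, and Theorems~\ref{finite}
and~\ref{infinite} hold with the integral $\int_1^\infty g(t)\Psi(v_t)\,dt$.
\end{remark}

\end{document}
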